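\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Completely breaking a chaotic communication scheme based on
phase synchronization}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The communication scheme that transmits the mean-field phase of two
coupled R\"ossler oscillators is analyzed. It is proved that the
plaintext, the modulation depth and the two parameters estimated by
earlier attacks are given by exact formulas in the ciphertext, and
an error bound is obtained for noisy samples. It is also proved that,
for every key and almost every initial state, an arbitrarily short
piece of exact ciphertext containing a change of bit determines all
six parameters and the states of both oscillators.
\end{abstract}

\maketitle

A cryptosystem based on phase synchronization sends only an angle and
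keeps the chaotic amplitudes hidden. The known attacks on it are
approximate, rest on simulations, and leave most of the transmitter
unknown. We prove that hiding the amplitudes gives no protection. The
slope of the transmitted sawtooth at each reset is exactly the
modulated frequency, and its corners are exactly the changes of bit.
Moreover, the angle determines every parameter and every hidden
variable, so the scheme cannot be made secret by declaring more of
its parameters to be the key.

\section{Introduction}

After the first attacks on cryptosystems that use complete
synchronization \cite{perez}, Chen, Wong, Cheng and Shuai
\cite{chen} proposed a scheme that uses phase synchronization. It is
still presented as the more secure alternative in the review
\cite{eroglu}. Its drive subsystem is
\begin{align}
\dot x_{1,2}&=-\Omega y_{1,2}-z_{1,2}
 +\varepsilon(x_{2,1}-x_{1,2}),\nonumber\\
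\dot y_{1,2}&=\Omega x_{1,2}+\alpha y_{1,2},\label{drive}\\
\dot z_{1,2}&=\beta+z_{1,2}(x_{1,2}-\gamma),\nonumber
\end{align}
where $\Omega=\omega+\Delta$ during a bit ``1'' and
$\Omega=\omega-\Delta$ during a bit ``0''. The published example has
$\omega=1$, $\Delta=0.01$, $\alpha=0.15$, $\beta=0.2$, $\gamma=10$
and $\varepsilon=0.005$. We treat all six numbers as the key, and
require only that $\Delta>0$ and $0<\varepsilon<\omega-\Delta$.

Write $x_{1,2}=X\pm u$, $y_{1,2}=Y\pm v$ and $z_{1,2}=Z\pm w$. The
ciphertext is the angle $\phi$ defined by
\[
X=R\cos\phi,\qquad Y=R\sin\phi,
\]
reduced modulo $2\pi$ to a sawtooth between $-\pi$ and $\pi$. (In
\cite{ampr} the angle is written with $X$ and $Y$ interchanged, which
replaces $\phi$ by $\pi/2-\phi$.) We assume throughout that the
ciphertext is defined, that is, that the solution exists and $R>0$
during the transmission. The authorized receiver drives a third
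oscillator with $\phi$ and reads the bits from the phase difference.

Two earlier attacks are closest to this work. \'Alvarez, Montoya,
Pastor and Romera \cite{ampr} took $(\omega,\alpha)$ as the key. They
estimated $\omega$ from the power spectrum, refined it with an
intruder receiver, and tried four values of $\alpha$. The outcome,
$(1.005,0.17)$, was close enough to decrypt the example. \'Alvarez and
Li \cite{al} then decrypted it without a receiver, by timing the
passage of each revolution through $\pi/2<|\phi|<\pi$. Their method
relies on nearly uniform rotation, gives one reading per revolution,
and does not seek the parameters. Both attacks are supported by
simulation, and neither recovers $\beta$, $\gamma$, $\varepsilon$ or
the state. Indeed, the phase of even one R\"ossler oscillator has been
found numerically to be a very poor observable \cite{aguirre}.

We obtain three results. Theorem~\ref{exact} gives the plaintext,
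$\omega$, $\Delta$ and $\alpha$ exactly, at any bit rate and in any
dynamical regime. Theorem~\ref{noise} bounds the decoding error for
noisy samples. Theorem~\ref{main}, the main result, shows that the
ciphertext determines the whole transmitter.

Several tools are borrowed. The polar form of the R\"ossler equations
appears in \cite{rpk}. The link between cryptanalysis and parameter
identifiability is developed in \cite{anstett}, and the algebraic
theory of identifiability in \cite{hong}; that theory concerns generic
parameter values, whereas Theorem~\ref{main} covers every key.
Logarithmic expansions at movable singularities are classical
\cite{tabor,vs}, and their relation to open sets of solutions that
blow up is studied in \cite{goriely}. Our count of samples adapts the
dimension argument of Sontag \cite{sontag}.

The next section presents the attacks and their proofs.

\section{Breaking the system}

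The weakness of the scheme is that the coupling cancels in the mean
field, which then obeys two linear equations. From (\ref{drive}),
\begin{align}
\dot X&=-\Omega Y-Z,\qquad \dot Y=\Omega X+\alpha Y,\label{XY}\\
\dot Z&=\beta+Z(X-\gamma)+uw,\label{Z}
\end{align}
while the half differences satisfy
\begin{align}
\dot u&=-\Omega v-w-2\varepsilon u,\qquad
\dot v=\Omega u+\alpha v,\nonumber\\
\dot w&=w(X-\gamma)+Zu.\label{uvw}
\end{align}
With $\rho=Z/R$ and the sawtooth unwrapped, Eq.~(\ref{XY}) becomes
\begin{align}
\dot\phi&=\Omega+(\alpha\cos\phi+\rho)\sin\phi,\label{phi}\\
\dot R/R&=\alpha\sin^2\phi-\rho\cos\phi.\label{R}
\end{align}

\subsection{Recovering the plaintext}

A \emph{crossing} is an instant inside a bit at which $\sin\phi=0$,
such as a reset of the sawtooth. A \emph{transition} is an instant at
which the bit changes value. We write $[f]=f(t^+)-f(t^-)$.

\begin{theorem}\label{exact}
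For every key, initial state and plaintext:

(a) $\Omega=\dot\phi$ at every crossing;

(b) $[\Omega]=[\dot\phi]$ at every instant;

(c) at every transition with $\sin\phi\ne0$,
\begin{equation}\label{alpha}
\alpha=\frac{(\dot\phi-\Omega)\cos\phi
 -([\ddot\phi]/[\dot\phi])\sin\phi}{\sin^3\phi}.
\end{equation}
\end{theorem}

\begin{proof}
By (\ref{phi}), $\dot\phi-\Omega$ is continuous and vanishes with
$\sin\phi$. This gives (a) and (b). The right sides of (\ref{Z}) and
(\ref{R}) do not contain $\Omega$, so $\dot\rho$ is continuous.
Differentiating (\ref{phi}) on each side of a transition, we get
\[
[\ddot\phi]=(\alpha\cos2\phi+\rho\cos\phi)[\dot\phi].
\]
Hence $\rho$ cancels in the numerator of (\ref{alpha}), which equals
$\alpha\sin\phi\,(\cos^2\phi-\cos2\phi)=\alpha\sin^3\phi$.
\end{proof}

Thus the slope jumps up by $2\Delta$ at each change from ``0'' to
``1'', jumps down by $2\Delta$ at each opposite change, and has no
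other jumps. Every nonconstant plaintext is read in this way, however
short its bits are. One crossing then gives $\omega$, and
(\ref{alpha}) gives $\alpha$.

The phase need not be monotonic, so the attack also works for large
$\alpha$, where the receiver fails to synchronize \cite{ampr}. The
proof is unchanged for any number of oscillators with symmetric
diffusive coupling in $x$, and for any smooth equations for the $z_i$
that do not contain $\Omega$, even if these are secret.

\subsection{Sampled and noisy ciphertext}

In practice the slope must be replaced by a difference quotient. A
window centered at a crossing cancels the first-order effect of the
unknown $\alpha$.

\begin{theorem}\label{noise}
Let $[t_0-h,t_0+h]$ lie within one bit, with $|\rho|\le\bar\rho$ on
it, and let $\phi(t_0)$ be within $\theta_0$ of a multiple of $\pi$.
Let $\hat\phi_\pm$ be readings of $\phi(t_0\pm h)$ with errors at most
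$\sigma$. Put $\hat\Omega=(\hat\phi_+-\hat\phi_-)/(2h)$ and
$V=\Omega+|\alpha|/2+\bar\rho$. Then
\begin{align}
|\hat\Omega-\Omega|\le{}&\frac{\sigma}{h}
 +(|\alpha|+\bar\rho)\theta_0\nonumber\\
&+\frac{\bar\rho(V+|\alpha|)h}{2}+\frac{\alpha^2Vh^2}{6}.
\label{bound}
\end{align}
\end{theorem}

\begin{proof}
Let $\theta(s)$ be $\phi(t_0+s)$ minus that multiple of $\pi$, and let
$\theta_{\rm e}$ and $\theta_{\rm o}$ be its even and odd parts. Since
$|\dot\phi|\le V$, for $0\le s\le h$ we have
$|\theta(\pm s)|\le\theta_0+Vs$ and $|\theta_{\rm o}|\le Vs$. By
(\ref{phi}),
\begin{align*}
\dot\theta_{\rm o}&=\Omega+\tfrac{\alpha}{2}
 \sin2\theta_{\rm e}\cos2\theta_{\rm o}+r_1,\\
\dot\theta_{\rm e}&=\tfrac{\alpha}{2}
 \cos2\theta_{\rm e}\sin2\theta_{\rm o}+r_2,
\end{align*}
where $|r_1|\le\bar\rho(\theta_0+Vs)$ and $|r_2|\le\bar\rho$. The
second equation gives
$|\theta_{\rm e}|\le\theta_0+\bar\rho s+|\alpha|Vs^2/2$, and the first
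gives
$|\dot\theta_{\rm o}-\Omega|\le|\alpha\theta_{\rm e}|+|r_1|$.
Average over $[0,h]$ and use
$|\hat\Omega-\theta_{\rm o}(h)/h|\le\sigma/h$.
\end{proof}

With sampling step $T$, one takes as $t_0$ the sample whose reading is
nearest to the crossing level, so that $\theta_0\le2\sigma+VT/2$. At
any fixed crossing of any orbit, the choices $h\asymp\sqrt\sigma$ and
$T=O(\sigma)$ give an error $O(\sqrt\sigma)$.

Suppose that every bit contains a window, both bit values occur, and
all errors are below $\Delta/2$. Then the midpoint of the largest and
smallest estimates is within $\Delta/2$ of $\omega$. Used as a
threshold, it decodes every bit correctly without the key.

The favorable windows lie on the side $X<0$, as observed in \cite{al}.
While $x_i\le0$, a positive $z_i$ satisfies
$z_i(t)\le\beta/\gamma+z_i(0)e^{-\gamma t}$, and $\beta/\gamma=0.02$
in the example. Consider any window in which $0\le z_{1,2}\le0.03$ and
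$R\ge3$, so that $\bar\rho=0.01$. Take $\Omega\le1.01$,
$|\alpha|\le0.18$, $T=10^{-3}$, $h=0.25$ and $\sigma=5\times10^{-4}$,
which covers 13-bit quantization. Then (\ref{bound}) is less than
$0.0043<\Delta/2$. This figure is an evaluation of the bound under the
stated hypotheses, not a simulation.

\subsection{Recovering the whole key and the state}

The parameters $\beta$, $\gamma$ and $\varepsilon$ reach the
ciphertext only through hidden variables. To determine them we work
within one bit, where $\Omega$ is constant, and use $q=\cot\phi=X/Y$.

Fix the parameters $(\Omega,\alpha,\beta,\gamma,\varepsilon)$ and a
state with $Y\ne0$. A \emph{rival} is any choice of five parameters and
a state with $\tilde Y\ne0$, marked by tildes and possibly complex,
whose solution has $\tilde X/\tilde Y=q$ near the initial instant. The
\emph{trivial} rivals are the true system and the one obtained by
exchanging the labels 1 and 2.

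\begin{theorem}\label{main}
For all real $(\Omega,\alpha,\beta,\gamma,\varepsilon)$ with
$0<\varepsilon<\Omega$, there is a nonzero polynomial $Q$ in the six
state variables such that every state with $Q\ne0$ has only trivial
rivals.
\end{theorem}

Some states must be excluded: if the two oscillators are in the same
state, then $\varepsilon$ has no effect.

Having a nontrivial rival is an algebraic condition, so it is enough
to rule it out on one open set of states. We choose states whose
solutions blow up in backward time, because the parameters can be
separated at the singularity. These solutions serve only in the proof,
and the transmitter need not come near them.

Let $\tau>0$ be the time elapsed since the blow-up and $L=-\ln\tau$. A
prime denotes $d/dL=-\tau\,d/d\tau$, and all estimates refer to
$\tau\to0^+$. Put
\begin{gather*}
a=\tau x_1+2,\qquad b=\tau^2z_1+2,\\
\xi=(a,b,\tau y_1,\tau x_2,\tau y_2,\tau z_2).
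\end{gather*}
A solution on $0<\tau\le\tau_0$ is called \emph{singular} if
$\xi=O(\tau^\mu)$ for some $\mu\in(0,1)$. We abbreviate
\[
K=\tfrac23(\Omega^2-\varepsilon^2),\qquad
\kappa=\Omega^2-2\alpha\varepsilon .
\]

\begin{lemma}\label{expand}
A singular solution, real or complex, has an asymptotic expansion in
integer powers of $\tau$ whose coefficients are polynomials in $L$. It
can be differentiated term by term. For some constant $\zeta$,
\begin{align}
x_1&=-2/\tau+\gamma-\varepsilon+O(\tau L^2),\nonumber\\
z_1&=-2/\tau^2+2\varepsilon/\tau+O(L^2),\nonumber\\
y_1&=2\Omega L+{\rm const}+O(\tau L),\nonumber\\
x_2&=2\varepsilon L+{\rm const}+O(\tau L),\label{exp}\\
y_2&={\rm const}+O(\tau L),\nonumber\\
z_2&=\zeta+2\varepsilon\zeta\tau L+O(\tau),\nonumber
\end{align}
and
\begin{align}
2X={}&-2/\tau+(2\varepsilon L+{\rm const})
 +\tau(KL^2+\ell_1)\nonumber\\
&+\tau^2(-\varepsilon KL^2+\ell_2)+o(\tau^2),\label{Xexp}
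\end{align}
where $\ell_1,\ell_2$ are polynomials in $L$ of degree at most one.
\end{lemma}

\begin{proof}
From (\ref{drive}),
\begin{align}
\tau\dot a&=a-b+\varepsilon\tau(2-a)
 +\tau^2(\varepsilon x_2-\Omega y_1),\nonumber\\
\tau\dot b&=-2a+ab+\gamma\tau(2-b)+\beta\tau^3.\label{ab}
\end{align}
The full system has the form $\tau\dot\xi=M\xi+N(\tau,\xi)$. Here $M$
is diagonalizable with eigenvalues $-1,2,1,1,1,1$, and $N$ is a
polynomial whose monomials either contain $\tau$ or are quadratic in
$\xi$.

Suppose that $\xi=\xi_*+O(\tau^\nu)$, where $\nu\ge\mu$ and $\xi_*$ is
a finite combination of terms $\tau^jL^k$ with $j\ge1$. Initially this
holds with $\xi_*=0$. Then
$N(\tau,\xi)=N(\tau,\xi_*)+O(\tau^{\nu+\mu})$. Variation of constants
expresses $\xi$ as another such combination plus $O(\tau^{\nu+\mu}L)$;
the homogeneous term $\tau^{-1}$ is absent because $\xi\to0$.
Iteration gives the expansion. By the differential equation the
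derivatives have expansions too, and integrating them shows that they
are the termwise derivatives.

Write $a\sim\sum a_j(L)\tau^j$ and $b\sim\sum b_j(L)\tau^j$. The linear
part of (\ref{ab}) has eigenvalues $-1$ and $2$, so for $j\ne2$ the
degrees of $a_j$ and $b_j$ do not exceed that of the forcing. Order
$\tau$ gives $a_1=\gamma-\varepsilon$ and $b_1=2\varepsilon$.
Integrating the equations for $y_1,x_2,y_2,z_2$, and substituting the
result back once, gives the last four lines of (\ref{exp}). Therefore
\[
\varepsilon x_2-\Omega y_1=-3KL+{\rm const}+O(\tau L).
\]
Order $\tau^2$ of (\ref{ab}) now reads
\begin{align*}
a_2+b_2-a_2'&=-3KL+{\rm const},\\
2a_2+2b_2-b_2'&={\rm const}.
\end{align*}
Thus $3a_2'-a_2''=6KL+{\rm const}$, so $a_2=KL^2+O(L)$ and
$b_2=-KL^2+O(L)$. This completes (\ref{exp}). Order $\tau^3$ reads
\begin{align*}
2a_3+b_3-a_3'&=-\varepsilon KL^2+O(L),\\
2a_3+3b_3-b_3'&=3\varepsilon KL^2+O(L),
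\end{align*}
so $a_3=-\frac32\varepsilon KL^2+O(L)$. Finally, the coefficient of
$\tau$ in $\dot x_2$ is $\varepsilon a_2+O(L)$, so that of $\tau^2$ in
$x_2$ is $\frac12\varepsilon KL^2+O(L)$. Adding $x_1$ and $x_2$ gives
(\ref{Xexp}).
\end{proof}

\begin{lemma}\label{open}
There is a nonempty open set of real states, each of which is the
value at $\tau_0$ of a singular solution with $Y>0$ on $(0,\tau_0]$
and $8\zeta+\kappa>0$.
\end{lemma}

\begin{proof}
For $x_1<0$ put $\chi=-2/x_1$ and use the coordinates
\[
\Xi=(\chi,\ \chi^2z_1+2,\ \chi y_1,\ \chi x_2,\ \chi y_2,\ \chi z_2).
\]
Then $\dot\chi=H$, where
\[
H=1-\Xi_2/2+\varepsilon\chi+\chi(\varepsilon\Xi_4-\Omega\Xi_3)/2 .
\]
In the time $s$ defined by $dt=-\chi\,ds$,
\begin{align*}
d\chi/ds&=-\chi H,\\
d\Xi_2/ds&=(2-\Xi_2)(2H-2-\gamma\chi)-\beta\chi^3,\\
d(\chi k)/ds&=-H\chi k-\chi^2\dot k
\end{align*}
for $k=y_1,x_2,y_2,z_2$. Each $\chi^2\dot k$ is a polynomial in $\Xi$
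that vanishes at $0$ and whose linear part is a multiple of $\chi$. So
$\Xi=0$ is an equilibrium whose Jacobian is triangular with diagonal
$(-1,-2,-1,-1,-1,-1)$. For small $\Xi(0)$ it follows that
$|\Xi(s)|\le C|\Xi(0)|e^{-s/2}$.

If $\chi(0)>0$, then $\chi$ is asymptotic to a positive multiple of
$e^{-s}$. Hence $t$ decreases to a finite limit, from which we measure
$\tau$. Since $\dot\chi=1+O(\chi^{1/2})$, we have
$\chi=\tau(1+O(\tau^{1/2}))$, and the solution is singular.

Choose initial values with $3<y_1<4$, $|y_2|<1$ and
$1<z_2-|\kappa|/8<2$, and with $\chi>0$ and $|\Xi_2|$ sufficiently
small. These form an open set. Both $\tau_0=\int\chi\,ds$ and
$\int|x_2|\,d\tau=\int|\Xi_4|\,ds$ are $O(|\Xi(0)|)$. The linear
equations for $y_2$ and $z_2$ show that these variables change by
$O(|\Xi(0)|)$ on $(0,\tau_0]$. Thus $|y_2|<2$ and $8\zeta+\kappa>0$.
As $x_1<0$, the function $e^{-\alpha\tau}y_1$ is decreasing, so
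$y_1>3e^{-|\alpha|\tau_0}>2$ and $Y>0$.
\end{proof}

\begin{lemma}\label{scale}
Any rival of a state from Lemma~\ref{open} has $\tilde\Omega=\Omega$
and $\tilde X=e^{(\tilde\alpha-\alpha)\tau}X$. After exchanging its
labels if necessary, its solution is singular.
\end{lemma}

\begin{proof}
Integrating $\dot Y/Y=\Omega q+\alpha$ for both systems gives
\begin{equation}\label{g}
(\tilde X,\tilde Y)=g\,(X,Y),\qquad g=c\,e^{\delta\tau}Y^{\lambda-1},
\end{equation}
with $c\ne0$, $\lambda=\tilde\Omega/\Omega$ and
$\delta=\tilde\alpha-\lambda\alpha$. Since $Y>0$, this continues
$\tilde X$ and $\tilde Y$ analytically to $(0,\tau_0]$. Equation
(\ref{XY}) continues $\tilde Z$, and the linear system (\ref{uvw})
continues $\tilde u,\tilde v,\tilde w$. Equation (\ref{Z}) persists by
analyticity. So the rival solution exists on all of $(0,\tau_0]$.

Put $A=-\tau\tilde X$, $B=-\tau^2\tilde Z$, $p=\tau\tilde u$,
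$n=\tau\tilde v$, $r=\tau^2\tilde w$ and $P=pr$. Equations
(\ref{XY})--(\ref{uvw}) give
\begin{align}
B&=A+A'+\tau^2\tilde\Omega\tilde Y,\nonumber\\
P&=B'+(2-A-\tilde\gamma\tau)B-\tilde\beta\tau^3,\label{BP}
\end{align}
and
\begin{align}
p'&=-p+r+\tau(\tilde\Omega n+2\tilde\varepsilon p),\nonumber\\
n'&=-n-\tau(\tilde\Omega p+\tilde\alpha n),\label{pnr}\\
r'&=(A-2+\tilde\gamma\tau)r+Bp.\nonumber
\end{align}
With $W=|p|^2+|n|^2$, the system (\ref{pnr}) implies
\begin{align}
W'&\le-(2+O(\tau))W+2|P|,\label{W}\\
(p^2)'&=-2p^2+2P+O(\tau W),\label{p2}\\
p^2P'&=P^2+(A-3+O(\tau))Pp^2\nonumber\\
&\qquad+Bp^4+\tau\tilde\Omega npP.\label{id}
\end{align}

We first find the limit of $g$. By Lemma~\ref{expand},
$-\tau X=1-\varepsilon\tau L+O(\tau)$ and $Y=\Omega L+O(1)$, and these
expansions may be differentiated. So $|g|$ is comparable to a power of
$L$, as is $m=|g|+|g|^2$, and each $L$-derivative of $g$ is
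$O(|g|/L)$. Consequently $A$ and $B$ equal $g(1+o(1))$, their
derivatives are $o(|g|)$, and
\[
P=g(2-g)+o(m),\qquad P'=o(m).
\]
Now (\ref{W}) gives $W=O(m)$. Then (\ref{p2}) gives
$(p^2-P)'=-2(p^2-P)+o(m)$, whence $p^2=P+o(m)$. Substituting in
(\ref{id}) and dividing by $2g^2$, we obtain
\[
(g-1)(2-g)^2=o\big((1+|g|)^3\big).
\]
Hence $g$ is bounded and, being continuous, tends to $1$ or to $2$.
Since $Y\to+\infty$ continuously, (\ref{g}) has a finite nonzero limit
only if $\lambda=1$. Therefore $\tilde\Omega=\Omega$ and $c\in\{1,2\}$.

With $\lambda=1$ we have $W=O(1)$, and (\ref{BP}) and (\ref{p2}) give
the sharper estimates
\begin{align*}
A&=c-c\varepsilon\tau L+O(\tau),\qquad B=c+O(\tau),\\
P&=c(2-c)+c^2\varepsilon\tau L+O(\tau),\\
P'&=-c^2\varepsilon\tau L+O(\tau),\\
p^2&=c(2-c)+2c^2\varepsilon\tau L+O(\tau).
\end{align*}
If $c=2$, divide (\ref{id}) by $(\varepsilon\tau L)^2$. The left side
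tends to $-32$ and the right side to $16-32+128=112$, a contradiction.
So $c=1$.

Exchanging the labels reverses the sign of $p$, so we may assume that
$p=-1+O(\tau L)$. Then $r=P/p=-1+O(\tau L)$. It follows that
$\tau\tilde x_1=p-A$ and $\tau^2\tilde z_1=r-B$ are both
$-2+O(\tau L)$, and that $\tilde x_2=-(A+p)/\tau=O(L)$. As $\tilde x_2$
is integrable, the linear equations for $\tilde y_2$ and $\tilde z_2$
show that these are bounded. Finally
$\tilde y_1=2\tilde Y-\tilde y_2=O(L)$, so the rival is singular.
\end{proof}

\begin{lemma}\label{rest}
The states of Lemma~\ref{open} have only trivial rivals.
\end{lemma}

\begin{proof}
By Lemma~\ref{scale}, the expansion (\ref{Xexp}) applies both to $X$
and to $\tilde X=e^{\delta\tau}X$, where $\delta=\tilde\alpha-\alpha$.
The coefficient of $L$ gives $\tilde\varepsilon=\varepsilon$, and so
$\tilde K=K$. The coefficient of $\tau^2L^2$ then gives $\delta K=0$.
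Since $K>0$, we have $\tilde\alpha=\alpha$, and the two systems share
the same $X$, $Y$ and $Z$.

We may therefore write $\tilde x_{1,2}=x_{1,2}\pm d$,
$\tilde y_{1,2}=y_{1,2}\pm e$ and $\tilde z_{1,2}=z_{1,2}\pm f$. With
$\Theta=\tilde\beta-\beta$ and $\Gamma=\tilde\gamma-\gamma$,
subtraction of the two systems gives
\begin{align}
\dot d&=-\Omega e-f-2\varepsilon d,\qquad
\dot e=\Omega d+\alpha e,\label{de}\\
\dot f&=\Theta+f(x_1-\gamma)+(z_1+f)(d-\Gamma),\label{f1}\\
\dot f&=-\Theta+f(x_2-\gamma)+(z_2-f)(d+\Gamma).\label{f2}
\end{align}
By (\ref{exp}), $(d,e,f)=(\Gamma,e_0,f_0)+O(\tau L^2)$ for some
constants $e_0,f_0$. We compare the two expressions for $\dot f$.

Equation (\ref{f2}) gives $\dot f=2\varepsilon f_0L+O(1)$. Using
(\ref{de}), we find
\begin{align*}
f&=f_0+2\varepsilon f_0\tau L+O(\tau),\\
d-\Gamma&=d_1\tau-\varepsilon f_0\tau^2L+O(\tau^2),
\end{align*}
where $d_1=-\Omega e_0-f_0-2\varepsilon\Gamma$. Then (\ref{f1}) gives
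\[
\dot f=-2(f_0+d_1)/\tau-2\varepsilon f_0L+O(1).
\]
Hence $f_0=d_1=0$ and $\Omega e_0=-2\varepsilon\Gamma$.

At the next order, (\ref{f2}) gives $\dot f=f_1+k\tau L+O(\tau)$, with
\[
f_1=2\zeta\Gamma-\Theta,\qquad k=2\varepsilon(f_1+2\zeta\Gamma).
\]
Since $\Omega\dot e=\kappa\Gamma+O(\tau)$, integration yields
\begin{align*}
f&=f_1\tau+\tfrac12k\tau^2L+O(\tau^2),\\
d-\Gamma&=-\tfrac12(\kappa\Gamma+f_1)\tau^2
 -\tfrac16k\tau^3L+O(\tau^3).
\end{align*}
Now (\ref{f1}) gives
\[
\dot f=\Theta-f_1+\kappa\Gamma-\tfrac23k\tau L+O(\tau).
\]
Therefore $k=0$ and $2f_1=\Theta+\kappa\Gamma$. The first relation
means that $f_1=-2\zeta\Gamma$ and $\Theta=4\zeta\Gamma$. The second
then becomes $(8\zeta+\kappa)\Gamma=0$. So $\Gamma=\Theta=0$.

Finally, $(d,e,f)\to0$, and by (\ref{de}) and (\ref{f2}) this vector
solves a homogeneous linear system with coefficients $O(L)$. These are
integrable in $\tau$, so Gronwall's inequality gives $d=e=f=0$.
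\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Each time derivative of $q$ is a polynomial in the parameters and the
state, divided by a power of $Y$. By analyticity, being a rival means
that all these derivatives agree. By Hilbert's basis theorem, finitely
many of these equations suffice. So the pairs formed by a complex
state and a nontrivial rival of it make up a constructible set, that
is, a finite union of sets defined by polynomial equations and
inequations.

Chevalley's theorem \cite{harris} states that a projection of a
constructible set is constructible. Hence so is the set
$E\subset\mathbb C^6$ of states with a nontrivial rival. Such a set
either lies in a hypersurface or contains the complement of one. By
Lemma~\ref{rest}, $E$ misses a nonempty open subset of $\mathbb R^6$,
and no hypersurface contains such a subset. So $E$ lies in a
hypersurface. Take as $Q$ its equation multiplied by $Y$.
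\end{proof}

We now return to the modulated transmitter. States are understood up
to the exchange of labels.

\begin{corollary}\label{cor}
Fix any key and the bit clock. For almost every initial state, and for
all plaintexts:

(a) the ciphertext on any open interval containing a transition
determines $\omega,\Delta,\alpha,\beta,\gamma,\varepsilon$ and the
state;

(b) if $I$ is any closed interval of positive length inside a bit,
then for almost every $(t_1,\dots,t_{12})\in I^{12}$ the twelve samples
$\phi(t_j)$ determine $\Omega,\alpha,\beta,\gamma,\varepsilon$ and the
state.
\end{corollary}

\begin{proof}
The real zeros of the polynomials $Q$ for $\Omega=\omega\pm\Delta$
form a null set. For each of the countably many finite plaintexts, the
map from the initial state to the final state is a diffeomorphism onto
its image. So, for almost every initial state, $Q\ne0$ at the start of
every bit. Along the orbit $Q$ is analytic within a bit, so it is
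nonzero somewhere in each subinterval, and Theorem~\ref{main} applies
there. Applying it on both sides of a transition proves (a).

For (b), the real parameters and states whose ciphertext is defined on
$I$ form an open set $U\subset\mathbb R^{11}$. For a candidate
$\vartheta\in U$ let $F(\vartheta,t)=\tilde XY-X\tilde Y$. This function is
analytic, and by the above it is not identically zero in $t$ if
$\vartheta$ is a wrong candidate. If a wrong candidate matches the
samples, each $t_j$ is thus a simple zero of some
$\partial_t^{k_j}F(\vartheta,\cdot)$. By the implicit function
theorem, these twelve equations make $(t_1,\dots,t_{12})$ locally a
smooth function of $\vartheta$. The bad sampling times therefore lie
in countably many smooth images of open subsets of $\mathbb R^{11}$,
which form a null set in $\mathbb R^{12}$.
\end{proof}

Twelve samples is only one more than the number of unknowns. In
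principle no search over keys is needed either.

\begin{corollary}
Each of $\Omega,\alpha,\beta,\gamma,\varepsilon$ is a fixed rational
function of $q,\dot q,\dots,q^{(11)}$, for all parameters and states
outside a hypersurface of $\mathbb C^{11}$.
\end{corollary}

\begin{proof}
Let the parameters vary in the proof of Theorem~\ref{main}. The points
of $\mathbb C^{11}$ with a nontrivial rival form a constructible set,
which by that theorem cannot contain the complement of a hypersurface.
So each parameter is constant on the generic fibers of the map given
by sufficiently many derivatives of $q$. In characteristic zero this
means that it belongs to the field they generate (compare
\cite{hong}). That field has transcendence degree at most $11$, so
some $q^{(j)}$ with $j\le11$ is algebraic over the lower derivatives.
Differentiating its minimal equation shows that all higher derivatives
are rational in $q,\dots,q^{(j)}$.
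\end{proof}

\section{Conclusion}

The phase synchronization scheme conceals neither its message nor its
key. The plaintext and the parameters $\omega$, $\Delta$ and $\alpha$
follow from the ciphertext by exact formulas, and the decoding
tolerates an explicit amount of noise. For every key and almost every
initial state, the ciphertext also determines $\beta$, $\gamma$,
$\varepsilon$ and the states of both oscillators. This last result
assumes exact data: we have not written out the rational formulas or
bounded their sensitivity to noise, which may be high \cite{aguirre}.
They are not needed to read the message. A larger set of secret
parameters, shorter bits, or more oscillators in the mean field would
leave the exact plaintext attack intact.

\end{document}
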